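\documentclass[journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[3]{\langle #1|#2|#3\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\op}[2]{|#1\rangle \langle #2|}
\newcommand{\spn}{{\rm span}}
\newcommand{\HH}{\mathcal{H}}

\title{Indistinguishable Subspaces of Dimension Four and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study subspaces of a composite quantum system in which no orthonormal basis can be perfectly distinguished by local means. We first present an explicit four-dimensional subspace of two qutrits that has no basis distinguishable by measurements with positive partial transpose (PPT). In particular, it has no basis distinguishable by separable operations, or by local operations and classical communication (LOCC). The smallest bipartite example previously known, even for general LOCC, had dimension $7$ [Duan et al., IEEE Trans. Inf. Theory \textbf{55}, 1320 (2009)]. Dimension $4$ is optimal whenever one party holds a qutrit, and the example answers a question of Song, Chen, and Djokovi\'c. We then construct PPT-indistinguishable subspaces of every dimension from $4$ to $D-1$ in all bipartite systems with local dimensions at least $3$, and of every dimension from $3$ to $D-1$ in all systems of three or more parties, where $D$ is the total dimension. Finally, we show that, apart from a short list of systems, almost every proper subspace above an explicit dimension is indistinguishable by separable operations.
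\end{abstract}

\section{Introduction}
Orthogonal states of a composite system can always be told apart by a global measurement. This may become impossible when the parties are restricted to local operations and classical communication (LOCC) \cite{BDF+99}. Since LOCC protocols are hard to describe, impossibility is usually proved for a larger class, such as the separable measurements or the still larger class of measurements with positive partial transpose (PPT).

A strong form of this phenomenon occurs when \emph{every} orthonormal basis of a subspace is indistinguishable. We then call the subspace itself indistinguishable. Such subspaces correspond to quantum channels whose full input dimension cannot be used for error-free classical communication, even with the help of the environment \cite{GW03,HK05,WIN05}. Watrous proved that the orthogonal complement of a $d\otimes d$ maximally entangled state is indistinguishable by separable operations for $d\geq 3$. This gives dimension $8$, and he asked how small the dimension can be \cite{WAT05}. Duan, Feng, Xin, and Ying characterized the subspaces of codimension one that are indistinguishable by separable operations, and found examples of dimension $7$ in $3\otimes 3$ and of dimension $6$ in $2\otimes 2\otimes 2$ \cite{DFXY09}. Yu, Duan, and Ying extended the bipartite codimension-one result to PPT measurements \cite{YDY14}. For three qubits, Duan, Xin, and Ying obtained LOCC-indistinguishable subspaces of dimensions $3$, $4$, and $5$; their four-dimensional examples do have a basis distinguishable by separable operations \cite{DXY10}.

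In the opposite direction, an LOCC-distinguishable basis exists in every two-dimensional subspace of any system \cite{WSHV00} and in every subspace of $2\otimes n$ \cite{YDY11}. Song, Chen, and Djokovi\'c proved the same for every three-dimensional subspace of $3\otimes n$ \cite{SCD23}, as conjectured by King and Matysiak \cite{KM07}. They also showed by counting parameters that some four-dimensional subspaces are indistinguishable by \emph{one-way} LOCC. For general LOCC they recorded $7$ as the smallest known bipartite dimension, and asked whether dimension $4$ can occur.

The aim of this paper is to answer that question and to find out which other dimensions occur. Our first result is that the two-qutrit subspace spanned by
$$\ket{00}-\ket{11},\quad \ket{11}-\ket{22},\quad \ket{01}-\ket{12},\quad \ket{02}$$
has no basis distinguishable even by PPT measurements. The proof starts from the form of the measurement operators found in Ref. \cite{DFXY09}. It then replaces the Schmidt number argument used there by a saturation argument. The PPT condition forces certain off-diagonal entries of every measurement operator to have nonnegative real part. Since the operators sum to the identity, these entries vanish, and the partial transposes acquire null vectors that lead to a contradiction.

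Our second result is that PPT-indistinguishable proper subspaces exist in all dimensions from $4$ upward for two parties of local dimension at least $3$, and from $3$ upward for three or more parties. Together with the positive results quoted above, this decides the existence question, simultaneously for LOCC, separable, and PPT measurements, in all cases but one. We do not treat three-dimensional subspaces of $d_1\otimes d_2$ with $d_1,d_2\geq 4$.

We consider $K\geq 2$ parties with state space $\HH=\otimes_{j=1}^K\HH_j$, where $d_j=\dim\HH_j\geq 2$ and $D=d_1\cdots d_K$. Section II contains some lemmas on PPT operators. Section III gives a sufficient condition for indistinguishability that passes from small systems to large ones (Theorem \ref{condition}). Section IV treats the four-dimensional subspace (Theorem \ref{dim4}), and Section V treats all other dimensions (Theorem \ref{alldim}). In Section VI we show that indistinguishability by separable operations is typical of large subspaces (Theorem \ref{generic}). Section VII concludes the paper.

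\section{Preliminaries}
On a bipartite space the partial transpose is defined by $\braket{ij}{\Pi^\Gamma}{kl}=\braket{il}{\Pi}{kj}$. An operator $\Pi\geq 0$ on $\HH$ is called PPT if its partial transpose with respect to each single party is positive semi-definite. This property does not depend on the local bases. If $\HH'=\otimes_j\HH_j'$ with $\HH_j'\subseteq\HH_j$, and $R$ is the projector on $\HH'$, we call $R\Pi R$ the \emph{compression} of $\Pi$ to $\HH'$. Compressions of PPT operators are PPT.

A positive operator-valued measure (POVM) $\{\Pi_t\}$ perfectly distinguishes orthonormal states $\{\ket{\psi_t}\}$ if $\braket{\psi_{t'}}{\Pi_t}{\psi_{t'}}=\delta_{tt'}$. It is called PPT (separable) if all its elements are PPT (separable). A subspace is \emph{PPT-indistinguishable} if none of its orthonormal bases is perfectly distinguished by a PPT POVM, and similarly for separable operations and LOCC. Every LOCC measurement is separable and every separable measurement is PPT, so PPT-indistinguishability implies the other two properties.

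Vectors need not be normalized, and $^*$ denotes complex conjugation. Part (i) of the next lemma is a standard fact about kernels of PPT operators, see for instance Ref. \cite{KCKL00}.

\begin{lemma}\label{kernel}\upshape
Let $\Pi$ be a PPT operator on a bipartite space.

(i) If $\Pi\ket{a,b}=0$, then $\braket{a,v}{\Pi}{u,b}=0$ for all $\ket{u},\ket{v}$.

(ii) Let $\Pi=\op{\psi}{\psi}+E$, where $E\geq 0$ annihilates $\ket{a,b_1}$ and $\ket{a,b_2}$. Suppose that the numbers $c_i=\ip{a,b_i}{\psi}$ are not both zero, and put $\ket{b}=c_2^*\ket{b_1}-c_1^*\ket{b_2}$. Then $\braket{a,v}{E}{u,b}=0$ for all $\ket{u},\ket{v}$.
\end{lemma}

\textit{Proof.} (i) We have $\braket{a,b^*}{\Pi^\Gamma}{a,b^*}=\braket{a,b}{\Pi}{a,b}=0$. As $\Pi^\Gamma\geq 0$, it follows that $\Pi^\Gamma\ket{a,b^*}=0$. Hence
$$\braket{a,v}{\Pi}{u,b}=\braket{a,b^*}{\Pi^\Gamma}{u,v^*}=0.$$

(ii) The vector $\ket{a,b}$ is orthogonal to $\ket{\psi}$ and is annihilated by $E$, so (i) applies. Taking $\ket{v}=\ket{b_i}$ gives $c_i\ip{\psi}{u,b}=0$ for $i=1,2$. Thus $\ip{\psi}{u,b}=0$, and $\braket{a,v}{E}{u,b}=\braket{a,v}{\Pi}{u,b}=0$. \hfill $\blacksquare$

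The following inequality is related to the concurrence condition for rank-two separable operators in Ref. \cite{DFXY09}.

\begin{lemma}\label{twoqubit}\upshape
Let $\Pi=\op{\psi}{\psi}+E$ be a PPT operator on $2\otimes 2$, where
$$\ket{\psi}=\alpha\ket{00}+z\ket{01}+\gamma\ket{10}+\beta\ket{11},$$
$E\geq 0$, $E\ket{01}=0$, and $E\ket{00}=E\ket{11}$. Then $\lambda=\braket{00}{E}{00}$ satisfies $\lambda\geq|\alpha\beta-z\gamma|$.
\end{lemma}

\textit{Proof.} Note that $\braket{ii}{E}{jj}=\lambda$ for all $i,j$. If $z=0$, then $\Pi\ket{01}=0$. Lemma \ref{kernel}(i) gives $0=\braket{00}{\Pi}{11}=\alpha\beta^*+\lambda$, so $\lambda=|\alpha\beta|$.

If $z\neq 0$, we may multiply $\ket{\psi}$ by a phase so that $z>0$. The principal submatrix of $\Pi^\Gamma$ on $\ket{00},\ket{11},\ket{01}$ is
\begin{equation}\label{submatrix}
\begin{pmatrix}
|\alpha|^2+\lambda & z\gamma^* & z\alpha^*\\
z\gamma & |\beta|^2+\lambda & z\beta\\
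z\alpha & z\beta^* & z^2
\end{pmatrix}.
\end{equation}
The Schur complement of the last diagonal entry is
$$\begin{pmatrix}\lambda & (z\gamma-\alpha\beta)^*\\ z\gamma-\alpha\beta & \lambda\end{pmatrix},$$
and it must be positive semi-definite. \hfill $\blacksquare$

We also record two facts about complex numbers.

\begin{lemma}\label{scalar}\upshape
(i) If $\lambda_t\geq|w_t|$ for each $t$ and $\sum_t(w_t+\lambda_t)=0$, then $w_t=-\lambda_t$ for each $t$.

(ii) Let $\lambda\geq 0$ and $m_0+m_1+m_2=0$. If $m_im_j^*=-\lambda$ for all $i<j$, then $\lambda=m_0=m_1=m_2=0$.
\end{lemma}

\textit{Proof.} (i) Every term has nonnegative real part, so ${\rm Re}\,w_t=-\lambda_t$. With $|w_t|\leq\lambda_t$ this gives $w_t=-\lambda_t$.

(ii) By conjugation the hypothesis holds for all $i\neq j$. So $|m_i|^2=-\sum_{j\neq i}m_im_j^*=2\lambda$ for each $i$. Then $\lambda=|m_0m_1|=2\lambda$, and all four numbers vanish. \hfill $\blacksquare$

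\section{A condition for the indistinguishability of subspaces by PPT measurements}
By Theorem 1 of Ref. \cite{DFXY09} and its PPT version in Ref. \cite{YDY14}, an operator that identifies one member of a basis of $S$ is the sum of the projector on that member and an operator supported on $S^\perp$. We keep this form, but allow any number of outcomes and drop the orthonormality.

\begin{definition}\upshape
Let $S$ be a subspace of $\HH$. An \emph{$S$-resolution} is a finite PPT POVM whose elements have the form
\begin{equation}\label{form}
\Pi_t=\op{\psi_t}{\psi_t}+E_t,
\end{equation}
where $\ket{\psi_t}\in S$ (possibly zero) and $E_t\geq 0$ annihilates $S$. We call $S$ \emph{unresolvable} in $\HH$ if there is no $S$-resolution.
\end{definition}

If $P$ is the projector on $S$, then every $S$-resolution satisfies
\begin{equation}\label{sums}
\sum_t\op{\psi_t}{\psi_t}=P,\qquad \sum_tE_t=I-P.
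\end{equation}
The advantage of the relaxed form is that it survives compression.

\begin{theorem}\label{condition}\upshape
(i) An unresolvable subspace is PPT-indistinguishable.

(ii) Let $\HH'=\otimes_j\HH_j'$ with $\HH_j'\subseteq\HH_j$, and let $S'$ be unresolvable in $\HH'$. Then $S'\oplus T$ is unresolvable in $\HH$ for every subspace $T$ orthogonal to $\HH'$.
\end{theorem}

\textit{Proof.} (i) Let a PPT POVM $\{\Pi_t\}$ distinguish an orthonormal basis $\{\ket{\psi_t}\}$ of $S$. Positivity gives $\Pi_t\ket{\psi_{t'}}=0$ for $t\neq t'$, and completeness then gives $\Pi_t\ket{\psi_t}=\ket{\psi_t}$. So the Hermitian operator $E_t=\Pi_t-\op{\psi_t}{\psi_t}$ annihilates $S$, and $E_t=(I-P)\Pi_t(I-P)\geq 0$. Thus $\{\Pi_t\}$ is an $S$-resolution.

(ii) Let $R$ be the projector on $\HH'$, and suppose that $\{\Pi_t\}$ is an $(S'\oplus T)$-resolution. The operators
$$R\Pi_tR=R\op{\psi_t}{\psi_t}R+RE_tR$$
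form a PPT POVM on $\HH'$. Here $R\ket{\psi_t}\in S'$, and $RE_tR\geq 0$ annihilates $S'$. So they form an $S'$-resolution, a contradiction. \hfill $\blacksquare$

When we discuss a single element of a resolution we omit the index $t$.

\section{A four-dimensional $3\otimes 3$ subspace with no bases distinguishable by PPT measurements}
Let $S_4$ be the subspace spanned by
\begin{equation}\label{S4}
\ket{00}-\ket{11},\ \ \ket{11}-\ket{22},\ \ \ket{01}-\ket{12},\ \ \ket{02}.
\end{equation}

\begin{theorem}\label{dim4}\upshape
$S_4$ is unresolvable in $3\otimes 3$. Hence no orthonormal basis of $S_4$ is perfectly distinguishable by PPT measurements, separable operations, or LOCC.
\end{theorem}

\textit{Proof.} Suppose that an $S_4$-resolution exists, and let $\Pi=\op{\psi}{\psi}+E$ be any of its elements. Write
\begin{equation}
\ket{\psi}=\sum_{i=0}^2m_i\ket{ii}+y(\ket{01}-\ket{12})+z\ket{02},
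\end{equation}
where $m_0+m_1+m_2=0$. Since $E$ annihilates the vectors (\ref{S4}), we have $E\ket{02}=0$, and there are $\lambda,\mu\geq 0$ and $\nu\in\mathbb{C}$ such that for all $i,j$
\begin{align*}
\lambda&=\braket{ii}{E}{jj},\\
\mu&=\braket{01}{E}{01}=\braket{01}{E}{12}=\braket{12}{E}{12},\\
\nu&=\braket{01}{E}{ii}=\braket{12}{E}{ii}.
\end{align*}
We shall show in four steps that $m_1=0$ for every element. This contradicts Eq. (\ref{sums}), because the vectors $\ket{\psi_t}$ must span $S_4$.

\emph{Step 1: Every element satisfies}
\begin{equation}\label{tight}
\lambda=-m_0m_2^*=-m_0^*m_2.
\end{equation}
Compress $\Pi$ to $\spn\{\ket{0},\ket{2}\}\otimes\spn\{\ket{0},\ket{2}\}$. Lemma \ref{twoqubit} applies with $\alpha=m_0$, $\beta=m_2$, $\gamma=0$, and gives $\lambda\geq|m_0m_2|$. The entries $\braket{00}{\Pi}{22}=m_0m_2^*+\lambda$ sum to $\ip{00}{22}=0$ over the resolution. So Eq. (\ref{tight}) follows from Lemma \ref{scalar}(i) and the fact that $\lambda$ is real.

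\emph{Step 2: Every element satisfies $ym_1=0$.}
Put $\Delta=m_0-m_2$. If $\Delta=0$, then Eq. (\ref{tight}) gives $-|m_0|^2=\lambda\geq 0$, so all $m_i$ vanish. Assume now that $\Delta\neq 0$. It suffices to prove
\begin{equation}\label{nu}
\nu=-ym_2^*\quad\mbox{and}\quad \nu=ym_0^*,
\end{equation}
since these imply $ym_1^*=-y(m_0+m_2)^*=0$.

If $z=0$, then $\Pi\ket{02}=0$, and Lemma \ref{kernel}(i) gives
\begin{align*}
0&=\braket{01}{\Pi}{22}=ym_2^*+\nu,\\
0&=\braket{00}{\Pi}{12}=-m_0y^*+\nu^*,
\end{align*}
which is Eq. (\ref{nu}).

If $z\neq 0$, multiply $\ket{\psi}$ by a phase so that $z>0$. This does not affect Eqs. (\ref{tight}) and (\ref{nu}). By Eq. (\ref{tight}),
\begin{align*}
|m_0|^2+\lambda&=m_0^*\Delta=m_0\Delta^*,\\
|m_2|^2+\lambda&=-m_2\Delta^*=-m_2^*\Delta.
\end{align*}
As in Eq. (\ref{submatrix}), the principal submatrix of $\Pi^\Gamma$ on $\ket{00},\ket{22},\ket{02}$ is therefore
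$$\begin{pmatrix}
m_0^*\Delta & 0 & zm_0^*\\
0 & -m_2\Delta^* & zm_2\\
zm_0 & zm_2^* & z^2
\end{pmatrix}.$$
This matrix annihilates
$$\ket{\xi}=z\Delta^*\ket{00}-z\Delta\ket{22}-|\Delta|^2\ket{02},$$
where the last row uses $m_2^*\Delta=m_2\Delta^*$. Thus $\braket{\xi}{\Pi^\Gamma}{\xi}=0$, and $\Pi^\Gamma\geq 0$ implies $\Pi^\Gamma\ket{\xi}=0$ in the whole space.

We read off two further components of this equation. Since $E\ket{02}=0$ and $\ket{\psi}$ is orthogonal to $\ket{10}$ and $\ket{21}$, the entries we need are
\begin{align*}
\braket{01}{\Pi^\Gamma}{00}&=\braket{00}{\Pi}{01}=m_0y^*+\nu^*,\\
\braket{01}{\Pi^\Gamma}{22}&=\braket{02}{\Pi}{21}=0,\\
\braket{01}{\Pi^\Gamma}{02}&=\braket{02}{\Pi}{01}=zy^*,\\
\braket{12}{\Pi^\Gamma}{00}&=\braket{10}{\Pi}{02}=0,\\
\braket{12}{\Pi^\Gamma}{22}&=\braket{12}{\Pi}{22}=-ym_2^*+\nu,\\
\braket{12}{\Pi^\Gamma}{02}&=\braket{12}{\Pi}{02}=-yz.
\end{align*}
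It follows that
\begin{align*}
0&=\braket{01}{\Pi^\Gamma}{\xi}=z\Delta^*(\nu^*+m_2y^*),\\
0&=\braket{12}{\Pi^\Gamma}{\xi}=-z\Delta(\nu-ym_0^*).
\end{align*}
As $z\Delta\neq 0$, we again obtain Eq. (\ref{nu}).

\emph{Step 3: Every element satisfies $\mu=|y|^2$ and $zm_1=0$.}
Compress $\Pi$ to $\spn\{\ket{0},\ket{1}\}\otimes\spn\{\ket{1},\ket{2}\}$. Since $E\ket{02}=0$ and $E\ket{01}=E\ket{12}$, Lemma \ref{twoqubit} applies with $\alpha=y$, $\beta=-y$, $\gamma=m_1$. It gives
$$\mu\geq|y^2+zm_1|=|y|^2+|zm_1|,$$
where the equality holds because $y=0$ or $m_1=0$ by Step 2. Hence
$$\braket{01}{\Pi}{12}=\mu-|y|^2\geq|zm_1|\geq 0.$$
These entries sum to $\ip{01}{12}=0$ over the resolution, so each of them vanishes.

\emph{Step 4: Every element satisfies $m_1=0$.}
Suppose that $m_1\neq 0$. Steps 2 and 3 give $y=z=\mu=0$, so $\Pi$ annihilates $\ket{ij}$ for all $i<j$. By Lemma \ref{kernel}(i),
$$0=\braket{ii}{\Pi}{jj}=m_im_j^*+\lambda\qquad(i<j).$$
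Lemma \ref{scalar}(ii) now gives $m_1=0$, a contradiction. This completes the proof. \hfill $\blacksquare$

The indistinguishability of $S_4$ persists under tensor powers and under small perturbations.

\begin{corollary}\label{stable}\upshape
(i) $S_4^{\otimes n}$ is PPT-indistinguishable for every $n\geq 1$, where each party may act jointly on its $n$ qutrits.

(ii) Let $S$ be any PPT-indistinguishable subspace of dimension $k$. There are $\epsilon>0$ and a neighborhood of $S$ among the $k$-dimensional subspaces such that, for every orthonormal basis of every subspace in this neighborhood, every PPT measurement has average error probability at least $\epsilon$.
\end{corollary}

\textit{Proof.} (i) The vector $\ket{p}=\ket{02}^{\otimes(n-1)}$ is a product vector in $S_4^{\otimes(n-1)}$. So $S_4^{\otimes n}$ is the direct sum of $S_4\otimes\ket{p}$ and a subspace orthogonal to $\HH'=(\mathbb{C}^3\otimes\mathbb{C}^3)\otimes\ket{p}$. Now apply Theorems \ref{condition} and \ref{dim4}.

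(ii) Otherwise there is a sequence of subspaces tending to $S$, with orthonormal bases and $k$-outcome PPT POVMs whose errors tend to zero. Orthonormal $k$-tuples and $k$-outcome PPT POVMs form compact sets. A convergent subsequence yields a perfectly distinguishable basis of $S$. \hfill $\blacksquare$

By (ii), LOCC protocols cannot distinguish a basis of $S_4$ even with vanishing error, however many rounds they use. To interpret (i), take an isometry from $\mathbb{C}^4$ onto $S_4$ and regard the second qutrit as the environment. This defines a channel with a four-dimensional input, a qutrit output, and three Kraus operators. Sending $4^n$ messages without error in $n$ uses requires an orthonormal basis of inputs. By (i) this is impossible for every $n$, even with two-way classical communication between the receiver and the environment.

\section{Indistinguishable subspaces with other dimensions}
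By Theorem \ref{condition}(ii), it is enough to treat two qutrits and three qubits. For two qutrits we extend $S_4$ to a chain:
\begin{align*}
S_5&=S_4+\spn\{\ket{01}\},& S_6&=S_5+\spn\{\ket{10}\},\\
S_7&=S_6+\spn\{\ket{21}\},& S_8&=S_7+\spn\{\ket{20}\}.
\end{align*}
Here $S_8$ is the subspace of Watrous \cite{WAT05}, and $S_7$ is that of Ref. \cite{DFXY09} up to relabeling. We need the stronger property of unresolvability for these two as well.

\begin{theorem}\label{qutrits}\upshape
$S_5$, $S_6$, $S_7$, and $S_8$ are unresolvable in $3\otimes 3$.
\end{theorem}

\textit{Proof.} Suppose that one of them has a resolution. For an element $\Pi=\op{\psi}{\psi}+E$, put $\psi_{ij}=\ip{ij}{\psi}$ and $m_i=\psi_{ii}$. As before, $\sum_im_i=0$ and $\braket{ii}{E}{jj}=\lambda\geq 0$ for all $i,j$.

Consider first $S_5$. For $i<j$ it contains $\ket{ij}$ and is orthogonal to $\ket{ji}$. Compressing to $\spn\{\ket{i},\ket{j}\}^{\otimes 2}$ and applying Lemma \ref{twoqubit}, we get $\lambda\geq|m_im_j|$. The entries $\braket{ii}{\Pi}{jj}=m_im_j^*+\lambda$ sum to zero over the resolution. By the two parts of Lemma \ref{scalar}, every element has $m_0=m_1=m_2=0$. This contradicts Eq. (\ref{sums}).

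For $S_6$, $S_7$, and $S_8$, the operator $E$ annihilates $\ket{01}$, $\ket{02}$, $\ket{10}$, and $\ket{12}$. The vector $\sum_i\ket{ii}$ is orthogonal to the subspace, so by Eq. (\ref{sums}) some element has $\lambda>0$. Fix such an element. If $\psi_{02}\neq 0$, apply Lemma \ref{kernel}(ii) with $\ket{a}=\ket{v}=\ket{0}$, $\ket{b_1}=\ket{u}=\ket{1}$, and $\ket{b_2}=\ket{2}$. It gives
$$0=\psi_{02}^*\braket{00}{E}{11}-\psi_{01}^*\braket{00}{E}{12}=\psi_{02}^*\lambda,$$
which is impossible. So $\psi_{02}=0$. Exchanging the labels $0$ and $1$ in this argument shows that $\psi_{12}=0$.

Thus $\Pi$ annihilates $\ket{02}$ and $\ket{12}$. By Lemma \ref{kernel}(i), the entries $\braket{00}{\Pi}{22}$, $\braket{11}{\Pi}{22}$, and $\braket{01}{\Pi}{22}$ vanish, that is,
$$m_0m_2^*=m_1m_2^*=-\lambda,\qquad \psi_{01}m_2^*=0.$$
Since $\lambda>0$, we have $m_2\neq 0$ and hence $\psi_{01}=0$. So $\Pi\ket{01}=0$, and Lemma \ref{kernel}(i) also gives $m_0m_1^*=-\lambda$. By Lemma \ref{scalar}(ii), $\lambda=0$, a contradiction. \hfill $\blacksquare$

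We turn to three qubits, which we number $0,1,2$. Let $\ket{e_0}=\ket{100}$, $\ket{e_1}=\ket{010}$, $\ket{e_2}=\ket{001}$, and let $\ket{f_0}=\ket{011}$, $\ket{f_1}=\ket{101}$, $\ket{f_2}=\ket{110}$. With $V=\spn\{\ket{e_0}-\ket{e_1},\ket{e_1}-\ket{e_2}\}$, define
\begin{align*}
Q_3&=V+\spn\{\ket{000}\},\\
Q_4&=V+\spn\{\ket{000},\ket{111}\},\\
Q_5&=V+\spn\{\ket{f_0},\ket{f_1},\ket{f_2}\},\\
Q_6&=Q_5+\spn\{\ket{111}\},\\
Q_7&=Q_6+\spn\{\ket{000}\}.
\end{align*}
The subspaces $Q_6$ and $Q_7$ were shown to be indistinguishable by separable operations in Ref. \cite{DFXY09}, and three-qubit examples of dimensions $3$ to $5$ for LOCC appear in Ref. \cite{DXY10}. What we add is the PPT statement, in a form that extends to larger systems.

\begin{theorem}\label{qubits}\upshape
$Q_3,\ldots,Q_7$ are unresolvable in $2\otimes 2\otimes 2$.
\end{theorem}

\textit{Proof.} Suppose that $Q_k$ has a resolution. For an element $\Pi=\op{\psi}{\psi}+E$, put $m_i=\ip{e_i}{\psi}$. Since $Q_k$ contains $V$ and is orthogonal to $\ket{w}=\sum_i\ket{e_i}$, we have $\braket{e_i}{E}{e_j}=\lambda\geq 0$ for all $i,j$, and $\sum_im_i=0$.

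Let $k\leq 6$ and $\{i,j,l\}=\{0,1,2\}$. Compress qubit $l$ to $\ket{0}$. The remaining two-qubit space has the basis $\ket{e_i},\ket{e_j},\ket{000},\ket{f_l}$. One of the last two vectors lies in $Q_k$, and the other is orthogonal to $Q_k$. By flipping the labels of one of the two qubits, we can name the former $\ket{01}$ and the latter $\ket{10}$. Then $\ket{e_i}$ and $\ket{e_j}$ become $\ket{00}$ and $\ket{11}$ in some order. Lemma \ref{twoqubit} with $\gamma=0$ gives $\lambda\geq|m_im_j|$. The entries $\braket{e_i}{\Pi}{e_j}=m_im_j^*+\lambda$ sum to zero over the resolution. By Lemma \ref{scalar}, all $m_i$ vanish for every element, contradicting Eq. (\ref{sums}).

For $Q_7=\{\ket{w}\}^\perp$ we have $E=\lambda\op{w}{w}$, and we fix an element with $\lambda>0$. Suppose that $c=\ip{110}{\psi}\neq 0$. Apply Lemma \ref{kernel}(ii) to the cut between the last qubit and the first two. Take $\ket{a}=\ket{0}$ and $\ket{u}=\ket{1}$ on the last qubit, and $\ket{b_1}=\ket{00}$, $\ket{b_2}=\ket{11}$, $\ket{v}=\ket{10}$ on the first two. Since $E\ket{111}=0$, we get $0=c^*\braket{100}{E}{001}=c^*\lambda$, which is impossible.

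Hence $\Pi\ket{110}=0$. Lemma \ref{kernel}(i), applied to the cut between the first qubit and the others, gives $\braket{100}{\Pi}{010}=0$. Permuting the qubits, we obtain $m_im_j^*=-\lambda$ for all $i<j$. Then Lemma \ref{scalar}(ii) contradicts $\lambda>0$. \hfill $\blacksquare$

We can now list the possible dimensions in general systems.

\begin{theorem}\label{alldim}\upshape
Let ``indistinguishable'' refer to any one of LOCC, separable operations, and PPT measurements.

(i) If $K\geq 3$, then $\HH$ has an indistinguishable subspace of dimension $k$ if and only if $3\leq k\leq D-1$.

(ii) If $K=2$ and $d_1,d_2\geq 3$, then $\HH$ has an indistinguishable subspace of every dimension $4\leq k\leq D-1$. If $\min\{d_1,d_2\}=3$, no other dimension occurs.
\end{theorem}

\textit{Proof.} For (ii), choose a $3\otimes 3$ subsystem $\HH'\subseteq\HH$. For $4\leq k\leq 8$ take $S_k\subseteq\HH'$. For $9\leq k\leq D-1$ take $S_8\oplus T$, where $T$ is orthogonal to $\HH'$ and has dimension $k-8\leq D-9$.

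For (i), let $\HH'$ consist of a qubit for each of the first three parties and a one-dimensional space for each other party. For $3\leq k\leq 7$ take $Q_k$. For $8\leq k\leq D-1$ take $Q_7\oplus T$, where $T$ is orthogonal to $\HH'$ and has dimension $k-7\leq D-8$.

All these subspaces are PPT-indistinguishable by Theorems \ref{condition}--\ref{qubits}.

Conversely, the case $k=1$ is trivial, and for $k=D$ the computational basis is LOCC-distinguishable. Any two orthogonal multipartite pure states are perfectly distinguishable by LOCC \cite{WSHV00}, which excludes $k=2$. Finally, every three-dimensional subspace of $3\otimes n$ has an orthonormal basis distinguishable by one-way LOCC \cite[Theorem 1]{SCD23}. \hfill $\blacksquare$

\section{Indistinguishability of generic subspaces by separable operations}
By Corollary \ref{stable}(ii), the indistinguishable subspaces have positive measure in each dimension covered by Theorem \ref{alldim}, with respect to the unitarily invariant measure. For separable operations and large $k$ we now show that they have full measure. Let
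$$s=\sum_{j=1}^K(d_j-1)$$
be the complex dimension of the projective variety of product states. Walgate and Scott proved that $k$ generic states are unambiguously distinguishable by LOCC exactly when $k\leq s+1$ \cite{WS08}. Their theorem concerns a generic basis, whereas we must exclude all bases of a subspace at once. We do so by combining a dimension count of the same kind with the support argument of Ref. \cite{DFXY09}.

\begin{theorem}\label{generic}\upshape
Suppose that $D>2s+2$ and $s+2\leq k\leq D-1$. Then almost every $k$-dimensional subspace of $\HH$ is indistinguishable by separable operations.
\end{theorem}

\textit{Proof.} Put $r=D-k$, and let $G$ be the variety of all pairs $(S,C)$ of subspaces with $\dim S=k$ and $\dim C=r$. Call a pair \emph{special} if, for some $2\leq\ell\leq r+1$, there are $\ell$ linearly independent product vectors whose span $L$ satisfies
\begin{equation}\label{special}
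\dim(L\cap S)\geq 1,\qquad \dim(L\cap C)\geq\ell-1.
\end{equation}

Suppose that a separable POVM distinguishes a basis of $S$. By the proof of Theorem \ref{condition}(i), its elements have the form (\ref{form}) with $\ket{\psi_t}\neq 0$. Since $k<D$, some $E_t$ is nonzero. The support $L$ of this $\Pi_t$ is the direct sum of $\spn\{\ket{\psi_t}\}$ and the support of $E_t$, which lies in $S^\perp$. As $\Pi_t$ is separable, $L$ has a basis of product vectors. So $(S,S^\perp)$ is special.

We now count complex dimensions. The $\ell$-tuples of linearly independent product states form a variety of dimension $\ell s$. For a fixed $L$, the $p$-dimensional subspaces that meet $L$ in dimension at least $q$ have codimension $q(D-p-\ell+q)$ in their Grassmannian, provided that $p+\ell-D\leq q\leq\min\{p,\ell\}$. (This is the codimension of the $(D-p)\times\ell$ matrices of rank at most $\ell-q$.) So the two conditions in Eq. (\ref{special}) have codimensions $r-\ell+1$ and $(\ell-1)(k-1)$. The special pairs with a given $\ell$ therefore form a constructible set of dimension at most $\dim G+\delta$, where
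\begin{align*}
\delta&=\ell s-(r-\ell+1)-(\ell-1)(k-1)\\
&=s-r-(\ell-1)(k-s-2)\\
&\leq s-r-(k-s-2)=2s+2-D<0.
\end{align*}
Hence all special pairs lie in a proper algebraic subset of $G$.

It remains to restrict to $C=S^\perp$. Write $\HH=\mathbb{C}^k\oplus\mathbb{C}^r$, and use the chart of $G$ in which $S=\{(u,Xu):u\in\mathbb{C}^k\}$ and $C=\{(Yv,v):v\in\mathbb{C}^r\}$ for matrices $X$ and $Y$. Some nonzero polynomial $f(X,Y)$ vanishes on all special pairs in this chart. The condition $C=S^\perp$ reads $Y=-X^\dagger$. The entries of $X$ and $X^\dagger$ arise from the real and imaginary parts of $X$ by an invertible linear substitution. So $f(X,-X^\dagger)$ is a nonzero polynomial in these real variables, and its zero set has measure zero. Since almost every $S$ is the graph of some $X$, the pair $(S,S^\perp)$ is almost never special. \hfill $\blacksquare$

The hypothesis $D>2s+2$ fails only for $2\otimes n$, $3\otimes 3$, $3\otimes 4$, and $2\otimes 2\otimes 2$. For $2\otimes n$ the conclusion is false \cite{YDY11}. As examples, almost every proper subspace of $d\otimes d$ with $d\geq 4$ and dimension at least $2d$ is indistinguishable by separable operations. The same holds for $K\geq 4$ qubits and dimension at least $K+2$.

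\section{Conclusions}
We constructed a four-dimensional subspace of two qutrits with no basis distinguishable by PPT measurements. This lowers the smallest known dimension of a bipartite indistinguishable subspace from $7$ to $4$, which is optimal when one party holds a qutrit. We also determined all possible dimensions of indistinguishable subspaces for $3\otimes n$ and for all systems of three or more parties. In these systems the answer is the same for LOCC, separable, and PPT measurements.

Several questions are not settled by our arguments. For $d_1,d_2\geq 4$ we obtained every dimension from $4$ to $D-1$, but our method says nothing about dimension $3$, where Ref. \cite{SCD23} conjectures that a distinguishable basis always exists. The error bound in Corollary \ref{stable} comes from compactness and is not explicit. That corollary also concerns each fixed number of channel uses, so it does not decide whether the asymptotic environment-assisted capacity of the channel defined by $S_4$ is less than two bits. Finally, we do not know whether the threshold $s+2$ in Theorem \ref{generic} can be lowered.

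\end{document}
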